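# A short proof of the cross-product inequality for posets of width two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Pak and Panova proved the cross-product conjecture of Brightwell, Felsner and Trotter for posets of width two. We give a short, self-contained proof. When positions are measured from the middle one of the three marked elements, the linear extensions become a set of integer vectors closed under coordinatewise maximum and minimum. An exchange of coordinates then gives one injection that proves the inequality, its four-parameter form and its $q$-analogue together. We also determine the equality cases.

## 1. Introduction

Let $P=(X,\prec)$ be a poset with $n$ elements. Let $\mathcal E$ be its set of linear extensions, that is, order-preserving bijections $L:X\to[n]$. Fix distinct $x,y,z\in X$ and put

$$\mathcal F(k,\ell)=\{L\in\mathcal E:\ L(y)-L(x)=k,\ \ L(z)-L(y)=\ell\},\qquad F(k,\ell)=|\mathcal F(k,\ell)|.$$

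The *cross-product conjecture* [BFT, Conj. 3.1] states that

$$F(k,\ell)\,F(k+1,\ell+1)\le F(k,\ell+1)\,F(k+1,\ell)\qquad(k,\ell\ge1).\tag{1}$$

**Known results.** Brightwell, Felsner and Trotter [BFT] proved (1) for $k=\ell=1$. Chan, Pak and Panova [CPP2] proved it for all posets up to a factor of 2. The conjecture is still listed as open in [ACPP].

From now on $P$ has width at most two. By Dilworth's theorem, $X$ has a partition into two chains $A$ and $B$. Fix any such partition and put

$$\operatorname{wt}(L)=\sum_{a\in A}L(a),\qquad F_q(k,\ell)=\sum_{L\in\mathcal F(k,\ell)}q^{\operatorname{wt}(L)}.$$

The main theorem of Chan, Pak and Panova [CPP1, Thm 1.4] is that (1) holds for these posets. To my knowledge, their two proofs are the only ones in the literature.

- The first (their Sections 4–7) uses products of transfer matrices, log-concavity lemmas of Stanley type, and the Cauchy–Binet formula. It allows any $k'>k$ and $\ell'>\ell$ in place of $k+1$ and $\ell+1$ [CPP1, Thm 1.6].
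- The second (their Sections 8–9) expands the difference in (1) over pairs of positions of $y$. It then applies four lattice-path injections, chosen according to which chains contain $x,y,z$. It proves (1) coefficientwise for $F_q$ [CPP1, Thm 1.7].

**What is new.** We prove the following statement, which contains all three of these theorems.

**Theorem 1.** *For $1\le k<k'$ and $1\le\ell<\ell'$ there is an injection*

$$\mathcal F(k,\ell)\times\mathcal F(k',\ell')\longrightarrow\mathcal F(k,\ell')\times\mathcal F(k',\ell)$$

*that preserves the sum of the two weights. Hence*

$$F_q(k,\ell')\,F_q(k',\ell)-F_q(k,\ell)\,F_q(k',\ell')$$

*has nonnegative coefficients. In particular, (1) holds.*

The main contribution is the proof, given in Sections 2 and 3. Its key step, Proposition 3, is a lattice structure on $\mathcal E$ in which the two gaps are coordinates. The proof uses no matrices, lattice paths, log-concavity or correlation inequalities. The simultaneous four-parameter and $q$-form also appears to be new.

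Section 4 is not needed for Theorem 1. It determines the equality cases and corrects two supplementary statements of [CPP1].

**Origins of the ideas.** Shepp used a lattice of absolute positions for posets of width two in [S1]. In his proof of the XYZ inequality [S2], he used a lattice of maps measured from one distinguished element. Chan and Pak [CP1] used the four functions theorem to prove an analogue of (1) for order-preserving maps, which does not give (1) itself. Cutting a linear extension at $y$ occurs in [BFT] and [CPP1]. Our exchange is in the spirit of the injections in [DDP] and [LP], and we group pairs by their meet and join as in [Ch].

## 2. The lattice

A *shuffle* is a bijection $X\to[n]$ that increases along $A$ and along $B$. If $C\in\{A,B\}$, every strictly increasing map $C\to[n]$ extends to a unique shuffle: the other chain fills the free positions in order.

Suppose $w$ is the $r$-th element of its chain. The elements before $w$ in a shuffle $L$ are the first $r-1$ elements of that chain and the first $L(w)-r$ elements of the other chain. So for any shuffles $L,M$ and any $w\in X$:

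$$\text{if } L(w)\le M(w),\text{ then every element before } w \text{ in } L \text{ is before } w \text{ in } M.\tag{$*$}$$

**Lemma 2.** *Let $L,M\in\mathcal E$ and $C\in\{A,B\}$. There is $N\in\mathcal E$ such that $N(y)=\min\{L(y),M(y)\}$ and*

$$N(c)-N(y)=\max\{L(c)-L(y),\ M(c)-M(y)\}\qquad\text{for all }c\in C.$$

*The same holds with $\min$ and $\max$ interchanged.*

*Proof.* By symmetry, assume $L(y)=t$ and $M(y)=t+d$ with $d\ge0$. Put

$$N(c)=\max\{L(c),\ M(c)-d\}\qquad(c\in C).$$

This is strictly increasing along $C$, and $N(c)$ lies weakly between $L(c)$ and $M(c)$. Thus it extends to a shuffle $N$.

By $(*)$, an element that is before $c\in C$ in both $L$ and $M$ is before $c$ in $N$. Likewise, an element that is after $c$ in both is after $c$ in $N$. So $N$ respects every relation of $P$ that involves an element of $C$. All other relations lie within the other chain. Hence $N\in\mathcal E$.

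It remains to show that $N(y)=t$. This is clear if $y\in C$, so let $y\notin C$ and take $c\in C$. If $L(c)>t$, then $N(c)>t$. If $L(c)<t$, then $M(c)<t+d$ by $(*)$ applied to $y$, so $N(c)<t$. Thus $C$ avoids position $t$ in both $L$ and $N$, and occupies equally many earlier positions in both. So position $t$ holds the same element of the other chain in both, namely $y$.

For the last assertion, apply the first to the dual poset and its linear extensions $n+1-L$ and $n+1-M$. ∎

The elements $x$ and $z$ may lie in different chains. We therefore record the chain of $x$ to the left of $y$, and the chain of $z$ to the right of $y$. Call these chains $C_x$ and $C_z$; they may coincide. Put

$$L^-(w)=\min\{L(w)-L(y),\,0\},\qquad L^+(w)=\max\{L(w)-L(y),\,0\},$$

and define the integer vector

$$\Phi(L)=\Big(-L(y);\ \ \big(L^-(c)\big)_{c\in C_x};\ \ \big(L^+(c)\big)_{c\in C_z}\Big).$$

Write $\vee$ and $\wedge$ for coordinatewise maximum and minimum.

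**Proposition 3.** *The map $\Phi$ is injective on $\mathcal E$, and its image is closed under $\vee$ and $\wedge$.*

*Proof.* The vector $\Phi(L)$ gives the position of $y$, the earlier positions occupied by $C_x$, and the later positions occupied by $C_z$. So it tells us which chain occupies each position, and this determines $L$.

Given $L,M\in\mathcal E$, apply Lemma 2 with $C=C_x$ to get $N_1$, and with $C=C_z$ to get $N_2$. Since $N_1(y)=N_2(y)$, the same elements precede $y$ in both, by $(*)$. List these elements as in $N_1$, then $y$, then the remaining elements as in $N_2$. The result is a linear extension $N$ with

$$N(y)=\min\{L(y),M(y)\},\qquad N^-=N_1^-,\qquad N^+=N_2^+.$$

The functions $\min\{\cdot,0\}$ and $\max\{\cdot,0\}$ are nondecreasing, so they commute with maxima and minima. Hence $\Phi(N)=\Phi(L)\vee\Phi(M)$. The last assertion of Lemma 2 gives $\Phi(L)\wedge\Phi(M)$ in the same way. ∎

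From now on we identify $L$ with $\Phi(L)$. Let $I$ be the set of coordinate indices. Let $i\in I$ be the index of $L^-(x)$, and let $j\in I$ be the index of $L^+(z)$. For $k,\ell\ge1$,

$$\mathcal F(k,\ell)=\{u\in\mathcal E:\ u_i=-k,\ u_j=\ell\}.\tag{2}$$

*Remark.* If $u\in\mathcal F(k,\ell)$ and $v\in\mathcal F(k',\ell')$ as in Theorem 1, then $u\vee v\in\mathcal F(k,\ell')$ and $u\wedge v\in\mathcal F(k',\ell)$. So the inequality at $q=1$ already follows from Daykin's inequality [D], which says that $|\mathcal U||\mathcal V|\le|\mathcal U\vee\mathcal V||\mathcal U\wedge\mathcal V|$ for subsets of a finite distributive lattice. The next section does not use this result.

## 3. Proof of Theorem 1

**The injection.** Let $u\in\mathcal F(k,\ell)$ and $v\in\mathcal F(k',\ell')$, so that $u_i>v_i$ and $u_j<v_j$. Put $p=u\vee v$ and $m=u\wedge v$. For $T\subseteq I$, let $e_T$ be the vector equal to $p$ on $T$ and to $m$ off $T$. Call $T$ *good* if both $e_T$ and $e_{I\setminus T}$ lie in $\mathcal E$.

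We have $e_{T\cup T'}=e_T\vee e_{T'}$ and $e_{T\cap T'}=e_T\wedge e_{T'}$. So by Proposition 3, the set $I$ is good, and good sets are closed under union, intersection and complement. Let $J$ be the smallest good set containing $j$. Define $(u',v')$ by **exchanging the coordinates of $u$ and $v$ indexed by $J$.**

Let $U=\{s\in I:u_s>v_s\}$. Then $u=e_U$ and $v=e_{I\setminus U}$, so $U$ is good. Its complement is a good set containing $j$, so $J\cap U=\varnothing$. In particular $i\notin J$. Since $U\cup J$ is good, the vectors

$$u'=e_{U\cup J},\qquad v'=e_{I\setminus(U\cup J)}$$

lie in $\mathcal E$. Coordinate $j$ was exchanged and coordinate $i$ was not. So (2) gives $u'\in\mathcal F(k,\ell')$ and $v'\in\mathcal F(k',\ell)$.

The pair $(u',v')$ determines $p=u'\vee v'$ and $m=u'\wedge v'$, and these determine $J$. Exchanging on $J$ again recovers $(u,v)$. So the map is injective, and (1) is proved.

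**The weight.** With $t=L(y)$, we have

$$\operatorname{wt}(L)=|A|\,t+\sum_{a\in A}L^-(a)+\sum_{a\in A}L^+(a).$$

The totals $\sum_{w\in X}L^-(w)=-\binom t2$ and $\sum_{w\in X}L^+(w)=\binom{n-t+1}2$ depend only on $t$. So either sum over $A$ can, if necessary, be rewritten as a function of $t$ minus the same sum over $B$. Therefore $\operatorname{wt}(L)$ is a sum of functions of single coordinates of $\Phi(L)$. Exchanging coordinates between two vectors thus preserves the sum of their weights. ∎

*Example.* Let $P$ be the disjoint union of the chains $x\prec y\prec z$ and $b_1\prec b_2$. Take

$$u=b_1b_2\,x\,y\,z=(-4;\,-1,0,0;\,0,0,1),\qquad v=x\,b_1\,y\,b_2\,z=(-3;\,-2,0,0;\,0,0,2).$$

Exchanging only the last coordinate would put $z$ in position 6, which is impossible. Here $J$ consists of the first and last indices. We get $u'=b_1\,x\,y\,b_2\,z\in\mathcal F(1,2)$ and $v'=b_1\,x\,b_2\,y\,z\in\mathcal F(2,1)$.

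## 4. Complements

### Equality

The polynomial in Theorem 1 has nonnegative coefficients, so it is zero if and only if it vanishes at $q=1$. It is therefore enough to treat $q=1$. Let $W$ be the union of the four sets in Theorem 1. If $W$ is empty, equality is trivial.

**Theorem 4.** *Suppose $W\neq\varnothing$, and choose $L$ uniformly from $W$. Then $F(k,\ell)F(k',\ell')=F(k,\ell')F(k',\ell)$ if and only if at least one of the gaps $L(y)-L(x)$ and $L(z)-L(y)$ is independent of $L(y)$.*

*Proof.* The equality says exactly that the two gaps are independent of each other. Given $L(y)$, the orders before and after $y$ can be chosen separately, as in Proposition 3. So the gaps are conditionally independent given $L(y)$. If one of them is also independent of $L(y)$, they are independent.

Conversely, assume equality. A constant gap is independent of $L(y)$, so assume that neither gap is constant. By (2), $W$ is closed under $\vee$ and $\wedge$. Its largest element $p$ lies in $\mathcal F(k,\ell')$, and its smallest element $m$ lies in $\mathcal F(k',\ell)$.

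The injection is now a bijection. So $(p,m)$ arises from a pair in $W\times W$ by an exchange on some set $J$ with $j\in J$ and $i\notin J$. This means that $e_J$ and $e_{I\setminus J}$ lie in $W$. For any $w,w'\in W$, the vector

$$(w\wedge e_J)\vee(w'\wedge e_{I\setminus J})\in W$$

agrees with $w$ on $J$ and with $w'$ off $J$. Thus $W$ is a Cartesian product, and the coordinates in $J$ are independent of those outside $J$. The coordinate $-L(y)$ lies in one of these two groups, and one of $i,j$ lies in the other. ∎

Such product decompositions also govern equality in the four functions theorem [CP2].

Theorem 4 replaces [CPP1, Thm 1.8]. That statement says that equality in (1) requires one of the following:

- the $2\times2$ matrix of the four counts has equal rows or equal columns;
- both sides of (1) vanish;
- $L(y)$ is constant on $\mathcal E$.

These conditions are sufficient but not necessary. Take chains $a_1\prec\dots\prec a_5$ and $b_1\prec b_2\prec b_3$, add the relations $b_1\prec a_3\prec b_3$, and let $(x,y,z)=(a_1,a_3,a_5)$. Then $L(y)$ takes the two values 4 and 5. For each value, one ordering of the elements before $y$ has gap 2, and two orderings have gap 3. The same holds after $y$. Hence

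$$F(2,2)=2,\qquad F(2,3)=F(3,2)=4,\qquad F(3,3)=8.$$

So (1) is an equality at $k=\ell=2$, but none of the listed conditions holds.

### Negative gaps

If $x$ and $z$ lie in the same chain $C$, then Theorem 1 holds for all integers $k<k'$ and $\ell<\ell'$. To see this, replace $\Phi(L)$ by $\big(-L(y);\,(L(c)-L(y))_{c\in C}\big)$. This map is injective, its image is closed under $\vee$ and $\wedge$ by Lemma 2, and the weight is an affine function of it. Now (2) holds for all integers, and Section 3 applies.

In [CPP1, Thm 3.3], the extension to negative gaps is stated with no hypothesis on $x$ and $z$. In that generality it fails. Let $P$ be the disjoint union of the chains $y\prec z$ and $x\prec w$. The linear extensions $yzxw$ and $xywz$ show that $F(-2,1)F(1,2)>0$. But $F(-2,2)F(1,1)=0$, because $x$ and $z$ cannot share a position.

## References

[ACPP] M. Aires, S. H. Chan, I. Pak and G. Panova, *Breaking the infinite barrier in the 1/3–2/3 conjecture*, arXiv:2609.30888 (2026).

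[BFT] G. R. Brightwell, S. Felsner and W. T. Trotter, *Balancing pairs and the cross product conjecture*, Order 12 (1995), 327–349.

[Ch] D. Christofides, *A q-analogue of the four functions theorem*, arXiv:0909.5137 (2009).

[CP1] S. H. Chan and I. Pak, *Multivariate correlation inequalities for P-partitions*, Pacific J. Math. (2023); arXiv:2212.11954.

[CP2] S. H. Chan and I. Pak, *Equality conditions for correlation inequalities*, arXiv:2607.06275 (2026).

[CPP1] S. H. Chan, I. Pak and G. Panova, *The cross-product conjecture for width two posets*, Trans. Amer. Math. Soc. 375 (2022); arXiv:2104.09009. Statements and numbering refer to the arXiv version.

[CPP2] S. H. Chan, I. Pak and G. Panova, *On the cross-product conjecture for the number of linear extensions*, Canad. J. Math. (2025); arXiv:2306.09240.

[D] D. E. Daykin, *A lattice is distributive iff $|A||B|\le|A\vee B||A\wedge B|$*, Nanta Math. 10 (1977), 58–60.

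[DDP] D. E. Daykin, J. W. Daykin and M. S. Paterson, *On log concavity for order-preserving maps of partial orders*, Discrete Math. 50 (1984), 221–226.

[LP] T. Lam and P. Pylyavskyy, *Cell transfer and monomial positivity*, J. Algebraic Combin. 26 (2007), 209–224.

[S1] L. A. Shepp, *The FKG inequality and some monotonicity properties of partial orders*, SIAM J. Algebraic Discrete Methods 1 (1980), 295–299.

[S2] L. A. Shepp, *The XYZ conjecture and the FKG inequality*, Ann. Probab. 10 (1982), 824–827.
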